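\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Nonnegative linearization in several variables]{Nonnegative linearization of Jacobi and generalized Chebyshev polynomials in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gasper determined the set $V$ of all $(\alpha,\beta)$ for which products of Jacobi polynomials have nonnegative linearization coefficients. Answering a question of Szwarc, Kahler showed that the same set governs the generalized Chebyshev polynomials. We extend both theorems to $d$ variables, where the polynomials depend on $d$ pairs $(\alpha_j,\beta_j)$ and include the Jacobi polynomials on the simplex and on the parabolic biangle. If $\beta_j\geq1$ or $\alpha_j\geq2$ for each $j\geq2$, then nonnegative linearization holds if and only if all $d$ pairs belong to $V$. The main step is a sum of squares formula for integrals of three Jacobi polynomials with different second parameters. It also extends Koornwinder's theorem on disk polynomials. Finally, we show that the characterization is false without a restriction on the parameters: unless $\alpha_1=\beta_1=-1/2$, nonnegative linearization forces $\alpha_j\geq1/3$ for all $j\geq2$.
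\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Motivation}

A system of orthogonal polynomials satisfies `nonnegative linearization of products' if the product of any two of its members expands in the system with nonnegative coefficients. This property turns the index set into a hypergroup and so makes the methods of harmonic analysis available \cite{BH95}. It is hard to decide even for classical systems.

For $\alpha,\beta>-1$, let
\begin{equation*}
R_n^{(\alpha,\beta)}(x)={}_2F_1\left(\left.\begin{matrix}-n,n+\alpha+\beta+1\\ \alpha+1\end{matrix}\right|\frac{1-x}{2}\right)
\end{equation*}
be the Jacobi polynomials with value $1$ at $x=1$, and let
\begin{equation*}
T_{2n}^{(\alpha,\beta)}(x)=R_n^{(\alpha,\beta)}(2x^2-1),\qquad T_{2n+1}^{(\alpha,\beta)}(x)=xR_n^{(\alpha,\beta+1)}(2x^2-1)
\end{equation*}
be the generalized Chebyshev polynomials. The latter are orthogonal for the probability measure $\mu_{\alpha,\beta}$ on $(-1,1)$ with density proportional to $|x|^{2\beta+1}(1-x^2)^\alpha$. With $a=\alpha+\beta+1$ and $b=\alpha-\beta$, put
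\begin{equation*}
V:=\left\{(\alpha,\beta)\in(-1,\infty)^2:a(a+5)(a+3)^2\geq(a^2-7a-24)b^2,\ b\geq0\right\}.
\end{equation*}
This set contains all pairs with $a,b\geq0$.

\begin{theorem}[Gasper \cite{Ga70}, Kahler \cite{Ka18}]\label{thm:known}
Let $\alpha,\beta>-1$. Each of the two sequences $(R_n^{(\alpha,\beta)})_{n\in\N_0}$ and $(T_n^{(\alpha,\beta)})_{n\in\N_0}$ satisfies nonnegative linearization of products if and only if $(\alpha,\beta)\in V$.
\end{theorem}

The statement on the Jacobi polynomials is Gasper's. The statement on the generalized Chebyshev polynomials is \cite[Theorem 3.2]{Ka18} and solves a problem of Szwarc \cite{Sz05}.

Both sequences are the case $d=1$ of systems in $d$ variables which depend on $d$ pairs $(\alpha_j,\beta_j)$. Our main result, Theorem~\ref{thm:main}, extends Theorem~\ref{thm:known} to every $d$: \emph{if $\beta_j\geq1$ or $\alpha_j\geq2$ for each $j\geq2$, then either system satisfies nonnegative linearization of products if and only if all $d$ pairs lie in $V$.} The first pair is unrestricted, and for each further pair only a bounded set is left out. In particular, this settles the problem for the Jacobi polynomials on the simplex, in any dimension, for all weights with nonnegative exponents.

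One would like to drop the hypothesis on the further pairs. Theorem~\ref{thm:obstruction} shows that this is impossible: in several variables there is a new necessary condition, $\alpha_j\geq1/3$, which has no counterpart for $d=1$. We do not determine the exact boundary within the bounded set that remains (Remark~\ref{rem:open}).

\subsection{Underlying setting}

Let $d\in\N$ and $\alpha_j,\beta_j>-1$ for $1\leq j\leq d$. Put $x_{d+1}:=1$. On the domain $\{x\in\R^d:x_1^2<x_2<\dots<x_{d+1}\}$ we consider the probability measure $\mu$ with density proportional to
\begin{equation*}
|x_1|^{2\beta_1+1}(x_2-x_1^2)^{\alpha_1}\prod_{j=2}^dx_j^{\beta_j-\alpha_{j-1}-\beta_{j-1}-1}(x_{j+1}-x_j)^{\alpha_j}.
\end{equation*}
For $\mathbf n\in\N_0^d$ write $N_j(\mathbf n):=n_1+2(n_2+\dots+n_j)$. The generalized Chebyshev polynomials in $d$ variables are
\begin{equation*}
T_{\mathbf n}(x):=x_2^{n_1/2}T_{n_1}^{(\alpha_1,\beta_1)}\left(\frac{x_1}{\sqrt{x_2}}\right)\prod_{j=2}^dx_{j+1}^{n_j}R_{n_j}^{(\alpha_j,\beta_j+N_{j-1}(\mathbf n))}\left(\frac{2x_j}{x_{j+1}}-1\right).
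\end{equation*}
The polynomial $T_{\mathbf n}$ has total degree $n_1+\dots+n_d$ and value $1$ at $(1,\dots,1)$. As in one variable, this system is a quadratic transformation of Jacobi polynomials $R_{\mathbf n}$, which are defined by
\begin{equation*}
R_{\mathbf n}(x_1^2,x_2,\dots,x_d):=T_{(2n_1,n_2,\dots,n_d)}(x)
\end{equation*}
and live on the simplex $0<x_1<\dots<x_d<1$. The construction is the standard one of Koornwinder \cite{Ko75,DX14}.

We speak of the \emph{classical case} if $\beta_j=\alpha_{j-1}+\beta_{j-1}+1$ for all $j\geq2$. Then the $R_{\mathbf n}$ are, up to an affine map, the usual Jacobi polynomials for the Dirichlet weight with exponents $\beta_1,\alpha_1,\dots,\alpha_d$. If moreover $d=2$ and $\beta_1=-1/2$, the $T_{\mathbf n}$ are the polynomials on the parabolic biangle.

Let $\nu_{\alpha,\beta}$ be the probability measure on $(0,1)$ with density proportional to $r^{2\beta+1}(1-r^2)^\alpha$. Its even moments are
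\begin{equation}\label{eq:moments}
\int r^{2n}\dd\nu_{\alpha,\beta}(r)=\frac{(\beta+1)_n}{(\alpha+\beta+2)_n}.
\end{equation}
For $l\in\N_0$ and $N\in l+2\N_0$ put
\begin{equation*}
T_{N,l}^{(\alpha,\beta)}(r):=r^lR_{(N-l)/2}^{(\alpha,\beta+l)}(2r^2-1).
\end{equation*}
For fixed $l$ these form a $\nu_{\alpha,\beta}$-orthogonal basis of $r^l\R[r^2]$. The cases $l=0,1$ give the generalized Chebyshev polynomials.

In the coordinates $r_1=x_1/\sqrt{x_2}$ and $r_j=\sqrt{x_j/x_{j+1}}$ $(j\geq2)$, the measure $\mu$ becomes $\mu_{\alpha_1,\beta_1}\otimes\nu_{\alpha_2,\beta_2}\otimes\dots\otimes\nu_{\alpha_d,\beta_d}$, and
\begin{equation*}
T_{\mathbf n}(x)=T_{n_1}^{(\alpha_1,\beta_1)}(r_1)\prod_{j=2}^dT_{N_j(\mathbf n),N_{j-1}(\mathbf n)}^{(\alpha_j,\beta_j)}(r_j).
\end{equation*}
Looking at the first position where two multi-indices differ, one sees that the $T_{\mathbf n}$ are orthogonal. Hence the coefficient of $T_{\mathbf k}$ in $T_{\mathbf m}T_{\mathbf n}$ is a positive multiple of
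\begin{equation}\label{eq:factor}
\int T_{\mathbf m}T_{\mathbf n}T_{\mathbf k}\dd\mu=\int T_{m_1}^{(\alpha_1,\beta_1)}T_{n_1}^{(\alpha_1,\beta_1)}T_{k_1}^{(\alpha_1,\beta_1)}\dd\mu_{\alpha_1,\beta_1}\cdot\prod_{j=2}^dI_{\alpha_j,\beta_j}(\mathbf N_j,\mathbf N_{j-1}).
\end{equation}
Here $\mathbf N_j:=(N_j(\mathbf m),N_j(\mathbf n),N_j(\mathbf k))$, and for triples $\mathbf l,\mathbf N\in\N_0^3$ with $N_i\in l_i+2\N_0$ we set
\begin{equation}\label{eq:I}
I_{\alpha,\beta}(\mathbf N,\mathbf l):=\int T_{N_1,l_1}^{(\alpha,\beta)}T_{N_2,l_2}^{(\alpha,\beta)}T_{N_3,l_3}^{(\alpha,\beta)}\dd\nu_{\alpha,\beta}.
\end{equation}
Note that $I_{\alpha,\beta}(\mathbf l,\mathbf l)>0$. The linearization coefficients of the $R_{\mathbf n}$ are those of the $T_{\mathbf n}$ with even first indices.

We call $\mathbf l\in\N_0^3$ \emph{admissible} if $L:=(l_1+l_2+l_3)/2$ is an integer and $l_i\leq L$ for all $i$. We call it \emph{degenerate} if, in addition, $l_i=L$ for some $i$.

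\subsection{Previous results and outline of the paper}

Koornwinder and Schwartz \cite{KS97} treated the dual problem in the classical case. They found positive product formulas for the simplex and the biangle when $\alpha_1\geq\beta_1\geq-1/2$ and $\alpha_j\geq\beta_j$ for $j\geq2$. We know of no earlier characterization of nonnegative linearization for these systems. By Theorem~\ref{thm:obstruction}, it fails on a part of that parameter range.

The sign of \eqref{eq:I} is known in several special cases. Gasper's theorem concerns $\mathbf l=(0,0,0)$, and Kahler's theorem adds $\mathbf l=(1,1,0)$. Koornwinder \cite{Ko78} proved nonnegative linearization for the disk polynomials, which is the case $\alpha\geq\beta=0$ with degenerate $\mathbf l$. For certain discrete parameters, nonnegativity also follows from an interpretation as spherical functions. Series for such integrals were derived by Ali\v{s}auskas \cite{Al02a} in his work on coupling coefficients of $SO(n)$.

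In Section~\ref{sec:shifted} we treat all admissible $\mathbf l$. We start from Koornwinder's idea \cite{Ko78} that an addition formula expresses a linearization coefficient as a sum of squares. In our situation the squares are weighted by integrals of six Gegenbauer polynomials arranged along the edges of a tetrahedron, and the difficulty is to find the sign of these weights. They are essentially $6j$ symbols of $SO(2\beta+2)$, for which explicit sums were obtained in \cite{HJ99,Al02b}; the first of these papers splits off one coordinate by Gegenbauer's addition theorem. In dimension four the weights are known to be squares \cite{Al02b,FL03}. We split off four coordinates, and we reach all real dimensions above four by a summation by parts and a monotonicity lemma.

Section~\ref{sec:several} contains the results in several variables. The first factor in \eqref{eq:factor} is handled there by Theorem~\ref{thm:known}, which we use and do not reprove. A lemma needed for Theorem~\ref{thm:obstruction} is proved in the appendix.

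\section{Products of Jacobi polynomials with shifted parameters: a sum of squares}\label{sec:shifted}

\begin{theorem}\label{thm:shifted}
Let $\alpha,\beta>-1$, let $\mathbf l$ be admissible, and let $N_i\in l_i+2\N_0$ for $i=1,2,3$. Then $I_{\alpha,\beta}(\mathbf N,\mathbf l)\geq0$ in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $\alpha\geq\beta+M\geq1$ for some $M\in\N_0$.
\item[\rm(ii)] $\mathbf l$ is degenerate, and $\alpha\geq\beta+M\geq0$ for some $M\in\N_0$.
\end{enumerate}
\end{theorem}

We first recall some facts on spherical harmonics. Spheres carry their normalized surface measure, and $\bar r:=\sqrt{1-r^2}$. If $q=2\beta+2\geq2$ is an integer, then the spherical harmonics of degree $k$ on $S^{q-1}$ have the reproducing kernel $Z_k^\beta(\xi\cdot\eta)$. Here $Z_k^\beta=\frac{k+\beta}{\beta}C_k^\beta$ for $\beta>0$, with the Gegenbauer polynomials $C_k^\beta$, while $Z_0^0=1$ and $Z_k^0(\cos\varphi)=2\cos k\varphi$ for $k\geq1$. Gegenbauer's connection formula \cite[Section 7.1]{AAR99} reads
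\begin{equation}\label{eq:connection}
Z_j^\alpha=\sum_{0\leq i\leq j/2}w_{j,i}Z_{j-2i}^\beta,\qquad w_{j,i}:=\frac{j+\alpha}{\alpha}\,\frac{(\alpha-\beta)_i(\alpha)_{j-i}}{i!\,(\beta+1)_{j-i}}\qquad(\alpha,\beta>0).
\end{equation}

For $\alpha,\beta>-1$ and $n,k,j\in\N_0$, let $N=2n+k+j$ and let $E_{N;k,j}^{\alpha,\beta}(r)$ be the positive multiple of
\begin{equation*}
r^k\bar r^jR_n^{(\alpha+j,\beta+k)}(2r^2-1)
\end{equation*}
with norm $1$ in $L^2(\nu_{\alpha,\beta})$. We put $E_{N;k,j}^{\alpha,\beta}:=0$ if $N-k-j\notin2\N_0$.

Suppose that $p=2\alpha+2$ and $q=2\beta+2$ are integers $\geq2$. Write the points of $S^{q+p-1}$ as $(r\xi,\bar r\omega)$ with $\xi\in S^{q-1}$ and $\omega\in S^{p-1}$. The surface measure is then $\mathrm{d}\nu_{\alpha,\beta}(r)\dd\xi\dd\omega$. If $Y$ and $Y'$ run through orthonormal bases of the harmonics of degrees $k$ and $j$, then the nonzero products $E_{N;k,j}^{\alpha,\beta}(r)Y(\xi)Y'(\omega)$ form an orthonormal basis of the harmonics of degree $N$ \cite{Ko73,DX14}. This gives the addition formula
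\begin{equation}\label{eq:addition}
Z_N^{\alpha+\beta+1}(rs\,\xi\cdot\eta+\bar r\bar s\,\omega\cdot\zeta)=\sum_{k,j}E_{N;k,j}^{\alpha,\beta}(r)E_{N;k,j}^{\alpha,\beta}(s)Z_k^\beta(\xi\cdot\eta)Z_j^\alpha(\omega\cdot\zeta).
\end{equation}

The proof of Theorem~\ref{thm:shifted} needs two lemmas. The first is the announced monotonicity property.

\begin{lemma}\label{lma:monotone}
Let $\alpha>-1$, $\beta\geq0$ and $N,N'\in\N_0$, and let $(l,m,m')$ be admissible. Then the numbers
\begin{equation*}
\Lambda_j:=\int r^lE_{N;m,j}^{\alpha,\beta}(r)E_{N';m',j}^{\alpha,\beta}(r)\dd\nu_{\alpha,\beta}(r)
\end{equation*}
satisfy $\Lambda_j\geq\Lambda_{j+2}\geq0$ for all $j\in\N_0$.
\end{lemma}

\begin{proof}
We omit the superscripts and begin with $l=1$. By symmetry we may assume that $m'=m+1$. We may also assume that $n:=(N-m-j)/2\in\N_0$, since otherwise $\Lambda_j=\Lambda_{j+2}=0$. The contiguous relation
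\begin{equation}\label{eq:contiguous}
R_n^{(\alpha,\beta)}=\frac{n+\alpha+\beta+1}{2n+\alpha+\beta+1}R_n^{(\alpha,\beta+1)}+\frac{n}{2n+\alpha+\beta+1}R_{n-1}^{(\alpha,\beta+1)},
\end{equation}
taken at $(\alpha+j,\beta+m)$ and written in orthonormal form, is
\begin{equation*}
rE_{N;m,j}=AE_{N+1;m+1,j}+BE_{N-1;m+1,j}.
\end{equation*}
Here $A,B\geq0$ and, with $\lambda=N+\alpha+\beta+1$,
\begin{equation*}
A^2=\frac{(n+\beta+m+1)(n+\beta+m+\alpha+j+1)}{\lambda(\lambda+1)},\qquad B^2=\frac{n(n+\alpha+j)}{(\lambda-1)\lambda},
\end{equation*}
where $B=0$ if $n=0$. So $\Lambda_j$ is $A$, $B$ or $0$, depending on $N'$. If $n=0$, then $\Lambda_{j+2}=0$. If $n\geq1$, passing from $j$ to $j+2$ replaces $n$ by $n-1$. This leaves the denominators unchanged and lowers each of the two numerators by $\alpha+j+1>0$. The case $l=1$ follows.

For general $l$, choose a path $m=m_0,m_1,\dots,m_l=m'$ in $\N_0$ with steps $\pm1$. For fixed $m_i$ and $j$, the nonzero functions $E_{K;m_i,j}$ form an orthonormal basis of $r^{m_i}\bar r^j\R[r^2]$. Multiplication by $r$ maps this space into $r^{m_{i+1}}\bar r^j\R[r^2]$. Hence $\Lambda_j$ is the $(N,N')$ entry of the product of the $l$ band matrices
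\begin{equation*}
\left(\int rE_{K;m_i,j}E_{K';m_{i+1},j}\dd\nu_{\alpha,\beta}\right)_{K,K'\in\N_0}\qquad(0\leq i<l).
\end{equation*}
Their entries are nonnegative and do not increase when $j$ is replaced by $j+2$. This proves the lemma for $l\geq1$. For $l=0$ it follows from orthonormality.
\end{proof}

From now on, $\mathbf l$ and $\mathbf N$ are as in Theorem~\ref{thm:shifted}. We put $\delta:=1$ in case (i) and $\delta:=0$ in case (ii), and we read the indices of triples modulo $3$. Fix $e\in S^{2\delta+1}$ and put $y_i(\theta):=Z_{l_i}^\delta(\theta\cdot e)$. With integrals over $S^{2\delta+1}$, define
\begin{equation*}
\kappa:=\int y_1y_2y_3\dd\theta,\qquad\tau_*(\mathbf m):=\iiint\prod_{i=1}^3y_i(\theta_i)Z_{m_i}^\delta(\theta_i\cdot\theta_{i+1})\dd\theta_1\dd\theta_2\dd\theta_3.
\end{equation*}
Let $\mathcal M$ be the set of all $\mathbf m\in\N_0^3$ for which the three triples $(l_i,m_{i-1},m_i)$ are admissible. None of these objects depends on $\alpha$ or $\beta$. For $\delta=1$, the next lemma is the known four-dimensional fact mentioned in Section~\ref{sec:intro}. We include its short proof.

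\begin{lemma}\label{lma:base}
One has $\kappa>0$. Moreover, $\tau_*(\mathbf m)\geq0$ for $\mathbf m\in\mathcal M$, and $\tau_*(\mathbf m)=0$ for $\mathbf m\notin\mathcal M$.
\end{lemma}

\begin{proof}
Let $\delta=0$. All factors are trigonometric polynomials with nonnegative coefficients, so $\tau_*\geq0$. The integral over $\theta_i$ vanishes unless $l_i=|m_{i-1}\pm m_i|$. Since one entry of $\mathbf l$ is the sum of the other two, $\kappa>0$.

Let $\delta=1$, and identify $S^3$ with $SU(2)$ so that $e$ is the identity. Then $Z_m^1(\theta\cdot\theta')=(m+1)\operatorname{tr}\pi_m(\theta\theta'^{-1})$, where $\pi_m$ is the irreducible unitary representation of dimension $m+1$. By the Clebsch--Gordan rule, the space of invariants of $\pi_l\otimes\pi_m\otimes\overline{\pi_{m'}}$ has dimension $1$ if $(l,m,m')$ is admissible, and dimension $0$ otherwise. In particular, $\kappa=\prod_i(l_i+1)>0$. Averaging over the group is the orthogonal projection onto the invariants, so
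\begin{equation*}
\int\pi_{l_i}(\theta)_{cc'}\,\pi_{m_i}(\theta)_{ab}\,\overline{\pi_{m_{i-1}}(\theta)_{a'b'}}\dd\theta=v_i(c,a,a')\overline{v_i(c',b,b')}
\end{equation*}
for some vector $v_i$, which is zero unless $(l_i,m_{i-1},m_i)$ is admissible. Writing out the six traces gives
\begin{equation*}
\tau_*(\mathbf m)=\prod_{i=1}^3(l_i+1)(m_i+1)\cdot\sum_{c_1,c_2,c_3}\left|\sum_{a_1,a_2,a_3}\prod_{i=1}^3v_i(c_i,a_i,a_{i-1})\right|^2.\qedhere
\end{equation*}
\end{proof}

For real $\beta>\delta$ put $\gamma:=\beta-\delta-1>-1$. For $\mathbf k\in\N_0^3$ and $\mathbf m\in\mathcal M$ define
\begin{align}
\notag\Pi_j(\mathbf k,\mathbf m)&:=\prod_{i=1}^3\int r^{l_i}E_{k_{i-1};m_{i-1},j}^{\gamma,\delta}(r)E_{k_i;m_i,j}^{\gamma,\delta}(r)\dd\nu_{\gamma,\delta}(r),\\
\label{eq:tau}\tau_\beta(\mathbf k)&:=\sum_{\mathbf m\in\mathcal M}\tau_*(\mathbf m)\sum_{j\geq0}\frac{(2\gamma+2)_j}{j!}\left[\Pi_j(\mathbf k,\mathbf m)-\Pi_{j+2}(\mathbf k,\mathbf m)\right].
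\end{align}
Only terms with $m_i+j\leq k_i$ for all $i$ contribute, so the sums are finite. By Lemmas~\ref{lma:monotone} and~\ref{lma:base},
\begin{equation}\label{eq:taupos}
\tau_\beta(\mathbf k)\geq0\qquad(\beta>\delta).
\end{equation}
Finally, abbreviate $F_i:=T_{N_i,l_i}^{(\alpha,\beta)}$ and $h_i:=1/\int F_i^2\dd\nu_{\alpha,\beta}$, and put
\begin{equation*}
J_{k,k',j}:=\int E_{N_1;k,j}^{\alpha,\beta}E_{N_2;k',j}^{\alpha,\beta}F_3\dd\nu_{\alpha,\beta}.
\end{equation*}
We can now state the sum of squares formula.

\begin{proposition}\label{prp:squares}
For all $\alpha>0$ and $\beta>\delta$,
\begin{equation}\label{eq:squares}
\frac{h_1h_2}{h_3}\,\frac{\kappa\,(\delta+1)_L}{(\beta+1)_L}\,I_{\alpha,\beta}(\mathbf N,\mathbf l)=\sum_{k,k',j}J_{k,k',j}^2\sum_{0\leq i\leq j/2}w_{j,i}\,\tau_\beta(j-2i,k',k).
\end{equation}
\end{proposition}

\begin{proof}
In Steps 1 and 2 we assume that $\alpha\geq\beta\geq3$ are integers, and we put $p=2\alpha+2$ and $q=2\beta+2$. Step 3 removes this assumption.\medskip

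\textit{Step 1: $\tau_\beta$ is a tetrahedral integral.} We have $q=(2\delta+2)+(2\gamma+2)$. Write the points of $S^{q-1}$ as $\eta=(r\theta,\bar r\zeta)$ with $\theta\in S^{2\delta+1}$ and $\zeta\in S^{2\gamma+1}$, and put $Y_i(\eta):=r^{l_i}y_i(\theta)$. This is the restriction of a homogeneous harmonic polynomial in the first $2\delta+2$ variables, hence a spherical harmonic of degree $l_i$ on $S^{q-1}$. By \eqref{eq:moments},
\begin{equation}\label{eq:YYY}
\int Y_1Y_2Y_3\dd\eta=\frac{\kappa\,(\delta+1)_L}{(\beta+1)_L}.
\end{equation}
We claim that
\begin{equation}\label{eq:tetra}
\iiint\prod_{i=1}^3Y_i(\eta_i)Z_{k_i}^\beta(\eta_i\cdot\eta_{i+1})\dd\eta_1\dd\eta_2\dd\eta_3=\tau_\beta(\mathbf k).
\end{equation}
Apply \eqref{eq:addition} with $(\gamma,\delta)$ in place of $(\alpha,\beta)$:
\begin{equation*}
Z_{k_i}^\beta(\eta_i\cdot\eta_{i+1})=\sum_{m_i,j_i}E_{k_i;m_i,j_i}^{\gamma,\delta}(r_i)E_{k_i;m_i,j_i}^{\gamma,\delta}(r_{i+1})Z_{m_i}^\delta(\theta_i\cdot\theta_{i+1})Z_{j_i}^\gamma(\zeta_i\cdot\zeta_{i+1}).
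\end{equation*}
By the reproducing property, the integral over $\zeta_1,\zeta_2,\zeta_3$ vanishes unless $j_1=j_2=j_3=:j$. In that case it equals $Z_j^\gamma(1)$, the dimension of the space of harmonics of degree $j$ on $S^{2\gamma+1}$. This dimension is $d_j-d_{j-2}$, where $d_j=(2\gamma+2)_j/j!$ and $d_{-1}=d_{-2}=0$. The integral over the $\theta_i$ gives $\tau_*(\mathbf m)$, and the integral over the $r_i$ gives $\Pi_j(\mathbf k,\mathbf m)$. So the left-hand side of \eqref{eq:tetra} equals
\begin{equation*}
\sum_{\mathbf m\in\mathcal M}\tau_*(\mathbf m)\sum_{j\geq0}(d_j-d_{j-2})\Pi_j(\mathbf k,\mathbf m).
\end{equation*}
Summation by parts turns this into \eqref{eq:tau}.\medskip

\textit{Step 2: the identity for integer parameters.} Since $p\geq q$, we may regard $\R^q$ as a subspace of $\R^p$. For $\varphi\in\R$ and $X=(r\xi,\bar r\omega)\in S^{q+p-1}$ put
\begin{equation*}
f_i^\varphi(X):=\int_{S^{q-1}}Y_i(\eta)Z_{N_i}^{\alpha+\beta+1}\bigl(X\cdot(\eta\cos\varphi,\eta\sin\varphi)\bigr)\dd\eta.
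\end{equation*}
Let $g$ be the rotation of $\R^q\oplus\R^p$ which acts on $\R^q\oplus\R^q$ by
\begin{equation*}
(u,v)\mapsto(u\cos\varphi-v\sin\varphi,\ u\sin\varphi+v\cos\varphi)
\end{equation*}
and fixes the orthogonal complement. Then $f_i^{\psi+\varphi}\circ g=f_i^\psi$ for every $\psi$. Hence
\begin{equation}\label{eq:rotate}
\int f_1^0f_2^0f_3^{-\varphi}\dd X=\int f_1^\varphi f_2^\varphi f_3^0\dd X.
\end{equation}
Let $0\leq\varphi\leq\pi/2$ and $s=\cos\varphi$. By \eqref{eq:addition},
\begin{equation}\label{eq:expand}
f_i^{\pm\varphi}(X)=\sum_{k,j}(\pm1)^jE_{N_i;k,j}^{\alpha,\beta}(s)E_{N_i;k,j}^{\alpha,\beta}(r)\int Y_i(\eta)Z_k^\beta(\xi\cdot\eta)Z_j^\alpha(\omega\cdot\eta)\dd\eta.
\end{equation}
The terms with $j\geq1$ have mean zero in $\omega$ and vanish for $s=1$. The terms with $j=0$ add up to $h_iF_i(s)F_i(r)Y_i(\xi)$. In particular, $f_i^0(X)=h_iF_i(r)Y_i(\xi)$ does not depend on $\omega$, and the left-hand side of \eqref{eq:rotate} equals
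\begin{equation}\label{eq:left}
h_1h_2h_3F_3(s)\,I_{\alpha,\beta}(\mathbf N,\mathbf l)\int Y_1Y_2Y_3\dd\xi.
\end{equation}
On the right-hand side we insert \eqref{eq:expand} for $i=1,2$ and integrate over $\omega$ by the reproducing property. This gives
\begin{equation}\label{eq:right}
h_3\sum_{k,k',j}E_{N_1;k,j}^{\alpha,\beta}(s)E_{N_2;k',j}^{\alpha,\beta}(s)\,J_{k,k',j}\,\Theta_{k,k',j},
\end{equation}
where, by \eqref{eq:connection} and \eqref{eq:tetra},
\begin{align*}
\Theta_{k,k',j}&:=\iiint Y_1(\eta_1)Y_2(\eta_2)Y_3(\xi)Z_j^\alpha(\eta_1\cdot\eta_2)Z_{k'}^\beta(\eta_2\cdot\xi)Z_k^\beta(\xi\cdot\eta_1)\dd\eta_1\dd\eta_2\dd\xi\\
&=\sum_{0\leq i\leq j/2}w_{j,i}\,\tau_\beta(j-2i,k',k).
\end{align*}
Multiply \eqref{eq:left} and \eqref{eq:right} by $F_3(s)/h_3$ and integrate against $\mathrm{d}\nu_{\alpha,\beta}(s)$. In view of \eqref{eq:YYY}, the result is \eqref{eq:squares}.\medskip

\textit{Step 3: real parameters.} Call a function of $(\alpha,\beta)$ regular if it is a quotient of two polynomials whose denominator has no zero in $(0,\infty)\times(\delta,\infty)$. The even moments of $\nu_{\alpha,\beta}$ and $\nu_{\gamma,\delta}$ are regular, and so are the $w_{j,i}$ and the coefficients of all Jacobi polynomials involved. Squared norms are regular and positive. Therefore the $h_i^{\pm1}$ and the squares of the normalizing constants of the functions $E$ are regular.

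In $J_{k,k',j}^2$ and in $\Pi_j(\mathbf k,\mathbf m)$, each normalizing constant occurs twice. Apart from these constants, each integrand is a polynomial in $r^2$ with regular coefficients. For $\Pi_j$ this holds because $\mathbf m\in\mathcal M$. For $J_{k,k',j}$ it holds because a nonzero integrand requires
\begin{equation*}
k+k'\equiv N_1+N_2\equiv l_1+l_2\equiv l_3\pmod 2.
\end{equation*}
All sums range over finite sets which do not depend on $(\alpha,\beta)$. So the difference of the two sides of \eqref{eq:squares} is regular. Its numerator vanishes at all integer points with $\alpha\geq\beta\geq3$, and hence identically.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:shifted})]
We use induction on $M$, simultaneously for all $\mathbf l$ and $\mathbf N$. Let $M=0$, so that $\alpha\geq\beta\geq\delta$. If $\beta>\delta$, then $w_{j,i}\geq0$, and the assertion follows from \eqref{eq:taupos}, \eqref{eq:squares} and $\kappa>0$. The case $\beta=\delta$ follows by continuity in $(\alpha,\beta)$.

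Now let $M\geq1$. Then $\alpha\geq\beta+1>0$, so $a,b>0$ and $(\alpha,\beta)\in V$. If $\mathbf l=(0,0,0)$, Gasper's part of Theorem~\ref{thm:known} applies. Otherwise we may assume that $l_3<L$. Then $\mathbf l':=(l_1-1,l_2-1,l_3)$ is admissible, and it is degenerate if $\mathbf l$ is. For $i=1,2$ we have
\begin{equation*}
T_{N_i,l_i}^{(\alpha,\beta)}(r)=r\,T_{N_i-1,l_i-1}^{(\alpha,\beta+1)}(r),
\end{equation*}
and $r^2\dd\nu_{\alpha,\beta}$ is a positive multiple of $\mathrm{d}\nu_{\alpha,\beta+1}$. By \eqref{eq:contiguous}, $T_{N_3,l_3}^{(\alpha,\beta)}$ is a convex combination of the $T_{K,l_3}^{(\alpha,\beta+1)}$ with $K\in\{N_3,N_3-2\}$ and $K\geq l_3$. Thus $I_{\alpha,\beta}(\mathbf N,\mathbf l)$ is a nonnegative combination of the numbers $I_{\alpha,\beta+1}((N_1-1,N_2-1,K),\mathbf l')$. These are nonnegative by the induction hypothesis.
\end{proof}

Part (ii) has a direct consequence for the complex analogue of the generalized Chebyshev polynomials. The generalized disk polynomials
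\begin{equation*}
D_{m,n}^{(\alpha,\beta)}(re^{\mathrm i\varphi}):=T_{m+n,|m-n|}^{(\alpha,\beta)}(r)\,e^{\mathrm i(m-n)\varphi}\qquad(m,n\in\N_0)
\end{equation*}
are orthogonal on the unit disk for the weight $|z|^{2\beta}(1-|z|^2)^\alpha$.

\begin{corollary}\label{cor:disk}
Let $\alpha,\beta>-1$, and suppose that $\beta\geq0$ or $\alpha\geq1$. Then the $D_{m,n}^{(\alpha,\beta)}$ satisfy nonnegative linearization of products if and only if $\alpha\geq\beta$.
\end{corollary}

\begin{proof}
After integration over $\varphi$, each linearization coefficient is either zero or a positive multiple of some $I_{\alpha,\beta}(\mathbf N,\mathbf l)$ with degenerate $\mathbf l$. If $\alpha\geq\beta$, then Theorem~\ref{thm:shifted}(ii) applies with $M=0$ or $M=1$. Conversely, $D_{n,n}^{(\alpha,\beta)}(z)=R_n^{(\alpha,\beta)}(2|z|^2-1)$, so $\alpha\geq\beta$ is necessary by Theorem~\ref{thm:known}.
\end{proof}

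The case $\beta=0$ of the corollary is Koornwinder's theorem \cite{Ko78}.

\section{Linearization of products in several variables: characterization and an obstruction}\label{sec:several}

Let
\begin{equation*}
U:=\left\{(\alpha,\beta)\in(-1,\infty)^2:\alpha\geq\beta+M\geq1\text{ for some }M\in\N_0\right\}.
\end{equation*}
On $U$ we have $a,b\geq0$, so $U\subseteq V$. A pair in $V$ with $\beta\geq1$ lies in $U$, with $M=0$. A pair with $\beta<1$ and $\alpha\geq2$ also lies in $U$, because $\beta+M\in[1,2)$ for some $M$. Hence
\begin{equation*}
V\setminus U\subseteq(-1,2)\times(-1,1).
\end{equation*}

\begin{theorem}\label{thm:main}
Let $d\in\N$ and $\alpha_j,\beta_j>-1$ for $1\leq j\leq d$. For each $j\geq2$, suppose that $\beta_j\geq1$ or $\alpha_j\geq2$, or more generally that $(\alpha_j,\beta_j)\notin V\setminus U$. Then the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $(T_{\mathbf n})_{\mathbf n\in\N_0^d}$ satisfies nonnegative linearization of products.
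\item[\rm(ii)] $(R_{\mathbf n})_{\mathbf n\in\N_0^d}$ satisfies nonnegative linearization of products.
\item[\rm(iii)] $(\alpha_j,\beta_j)\in V$ for all $j\in\{1,\dots,d\}$.
\end{enumerate}
The implications {\rm(i)} $\Rightarrow$ {\rm(ii)} $\Rightarrow$ {\rm(iii)} hold for all parameters.
\end{theorem}

\begin{corollary}\label{cor:classical}
In the classical case, let $d\geq2$ and suppose that $\alpha_1+\beta_1\geq0$ or $\alpha_2\geq2$. Then each of the systems $(T_{\mathbf n})$ and $(R_{\mathbf n})$ satisfies nonnegative linearization of products if and only if
\begin{equation*}
(\alpha_1,\beta_1)\in V\quad\text{and}\quad\alpha_j\geq\beta_1+\alpha_1+\dots+\alpha_{j-1}+j-1\quad(2\leq j\leq d).
\end{equation*}
\end{corollary}

All polynomials have value $1$ at $(1,\dots,1)$, so the linearization coefficients of each product add up to $1$. Whenever they are nonnegative, they therefore define a polynomial hypergroup on $\N_0^d$ \cite{BH95}.

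The next theorem shows that (iii) alone implies neither (i) nor (ii) if $d\geq2$.

\begin{theorem}\label{thm:obstruction}
Let $d\geq2$ and $\alpha_j,\beta_j>-1$ for $1\leq j\leq d$, with $(\alpha_1,\beta_1)\neq(-1/2,-1/2)$. If $(R_{\mathbf n})$ or $(T_{\mathbf n})$ satisfies nonnegative linearization of products, then $\alpha_j\geq1/3$ for all $j\geq2$.
\end{theorem}

For example, take the classical case with $d=2$, $\beta_1=-1/2$, $\alpha_1=-1/4$ and $\alpha_2=\beta_2=1/4$. Both pairs lie in $V$, and the positive product formulas of \cite{KS97} hold. Nevertheless, some linearization coefficient is negative.

\begin{proof}[Proof (Theorem~\ref{thm:main})]
The implication (i) $\Rightarrow$ (ii) follows by restriction to even first indices.

Assume (ii) and fix $j$. In \eqref{eq:factor}, take multi-indices which vanish outside position $j$, with even entries if $j=1$. The factors before the $j$th are $1$, and those after it have the form $I(\mathbf l,\mathbf l)>0$. The $j$th factor is the integral of an arbitrary product of three Jacobi polynomials with parameters $(\alpha_j,\beta_j)$ against their normalized weight. So $(\alpha_j,\beta_j)\in V$ by Theorem~\ref{thm:known}.

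Now assume (iii). By hypothesis, $(\alpha_j,\beta_j)\in U$ for $j\geq2$. Suppose that \eqref{eq:factor} is not zero. Its first factor is positive by Theorem~\ref{thm:known}, and $\mathbf N_1$ is admissible by symmetry and orthogonality.

Admissibility passes from $\mathbf N_{j-1}$ to $\mathbf N_j$. Indeed, let $\mathbf l$ be admissible and $I_{\alpha,\beta}(\mathbf N,\mathbf l)\neq0$. The sum of the $N_i$ is even because $N_i\equiv l_i$ modulo $2$. If, say, $N_3>N_1+N_2$, then $T_{N_1,l_1}^{(\alpha,\beta)}T_{N_2,l_2}^{(\alpha,\beta)}$ is an element of $r^{l_3}\R[r^2]$ of degree less than $N_3$. It is then orthogonal to $T_{N_3,l_3}^{(\alpha,\beta)}$, a contradiction.

Hence all $\mathbf N_j$ are admissible, and the remaining factors of \eqref{eq:factor} are nonnegative by Theorem~\ref{thm:shifted}(i).
\end{proof}

\begin{proof}[Proof (Corollary~\ref{cor:classical})]
Here $\beta_j=\beta_1+\alpha_1+\dots+\alpha_{j-1}+j-1$ increases with $j$. If $\alpha_1+\beta_1\geq0$, then $\beta_j\geq1$ for all $j\geq2$. If $\alpha_2\geq2$, then $\beta_j\geq1$ for all $j\geq3$. So Theorem~\ref{thm:main} applies. For $j\geq2$ we have $\alpha_j+\beta_j+1>0$, and thus $(\alpha_j,\beta_j)\in V$ if and only if $\alpha_j\geq\beta_j$.
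\end{proof}

Theorem~\ref{thm:obstruction} rests on the following fact about the Laguerre polynomials $L_n^{(\alpha)}$, which is proved in the appendix.

\begin{lemma}\label{lma:laguerre}
If $-1<\alpha<1/3$, then at least one of the numbers
\begin{equation*}
c_n:=\frac{1}{\Gamma(\alpha+1)}\int_0^\infty L_n^{(\alpha)}(2x/3)^3\,x^\alpha e^{-x}\dd x\qquad(n\in\N_0)
\end{equation*}
is negative.
\end{lemma}

\begin{proof}[Proof (Theorem~\ref{thm:obstruction})]
By the last assertion of Theorem~\ref{thm:main}, the system $(R_{\mathbf n})$ satisfies nonnegative linearization of products and $(\alpha_1,\beta_1)\in V$. Let $g_R(m,n;k)\geq0$ be the linearization coefficients of the $R_n^{(\alpha_1,\beta_1)}$, and let $a,b$ refer to $(\alpha_1,\beta_1)$.

We first show that for every even $m\geq2$ there is a $k\in\{m,m+1\}$ with $g_R(m,m;k)>0$. If $b=0$, then $\alpha_1=\beta_1>-1/2$, and Dougall's formula \cite[Theorem 6.8.2]{AAR99} gives $g_R(m,m;m)>0$. Let $b>0$. The Hylleraas recurrence (\cite[(2.1)]{Ga70}; see also \cite[Section 2]{Ka18}) expresses $g_R(m,m;i-1)$ as a linear combination of $g_R(m,m;i)$ and $g_R(m,m;i+1)$ whenever $2\leq i\leq2m-1$. If $g_R(m,m;m)$ and $g_R(m,m;m+1)$ both vanished, then so would $g_R(m,m;1)$. But this number is a positive multiple of the three-term recurrence coefficient
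\begin{equation*}
g_R(1,m;m)=\frac{4bm(m+a)}{(a+b+1)(2m+a-1)(2m+a+1)}>0.
\end{equation*}

Now fix $j\geq2$ and $n\in\N_0$, and write $(\alpha,\beta)=(\alpha_j,\beta_j)$. With $m$ and $k$ as above, put $\mathbf l=(2m,2m,2k)$. In \eqref{eq:factor}, take three multi-indices with first entries $l_1,l_2,l_3$, with $j$th entry $n$, and with all other entries $0$. All factors except the $j$th are positive, so the $j$th is nonnegative. Put $\sigma=\beta+2m+k$ and substitute $r^2=1-x/\sigma$ in this factor. We obtain
\begin{equation*}
\int_0^\sigma\prod_{i=1}^3{}_2F_1\left(\left.\begin{matrix}-n,n+\alpha+\beta+l_i+1\\ \alpha+1\end{matrix}\right|\frac{x}{\sigma}\right)x^\alpha\left(1-\frac x\sigma\right)^\sigma\dd x\geq0.
\end{equation*}
Let $m\to\infty$. Then $l_i/\sigma\to2/3$, so each of the three polynomials converges coefficientwise to $\frac{n!}{(\alpha+1)_n}L_n^{(\alpha)}(2x/3)$. Since $(1-x/\sigma)^\sigma\leq e^{-x}$, dominated convergence yields $c_n\geq0$. As $n$ was arbitrary, Lemma~\ref{lma:laguerre} gives $\alpha\geq1/3$.
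\end{proof}

\begin{remark}
The exception in Theorem~\ref{thm:obstruction} is needed. If $\alpha_1=\beta_1=-1/2$, then $T_n^{(\alpha_1,\beta_1)}(\cos\varphi)=\cos n\varphi$, and the first factor of \eqref{eq:factor} vanishes unless $\mathbf N_1$ is degenerate. For $d=2$, Theorem~\ref{thm:shifted}(ii) therefore gives nonnegative linearization whenever $\alpha_2\geq\beta_2\geq0$.
\end{remark}

\begin{remark}\label{rem:open}
For any other first pair, Theorems~\ref{thm:main} and~\ref{thm:obstruction} decide the problem unless some $(\alpha_j,\beta_j)$ with $j\geq2$ lies in the bounded set $\{(\alpha,\beta)\in V\setminus U:\alpha\geq1/3\}$. We do not know whether Theorem~\ref{thm:shifted}(i) extends to all $\alpha\geq\max\{\beta,1/3\}$, which would close this gap. A different argument would be required, because tetrahedral integrals as in \eqref{eq:tetra} take both signs on $S^2$, that is, for $\beta=1/2$.
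\end{remark}

\appendix

\section{Proof of Lemma~\ref{lma:laguerre} via a generating function}

The use of rational generating functions for integrals of products of Laguerre polynomials is classical; see \cite{AG77}. Put $s=\alpha+1$ and
\begin{align*}
D(t)&:=\frac13\prod_{j=1}^3(1-t_j)\cdot\sum_{j=1}^3\frac{1+t_j}{1-t_j}\\
&=1-\frac{t_1+t_2+t_3}{3}-\frac{t_1t_2+t_1t_3+t_2t_3}{3}+t_1t_2t_3.
\end{align*}
The first expression shows that $D$ has no zero in the open unit polydisk, so $D^{-s}$ is holomorphic there. Multiply three copies of
\begin{equation*}
\sum_{n\geq0}L_n^{(\alpha)}(2x/3)\,t^n=(1-t)^{-s}\exp\left(-\frac{2xt}{3(1-t)}\right)
\end{equation*}
with small $t=t_1,t_2,t_3$, and integrate against $x^\alpha e^{-x}/\Gamma(s)$. This shows that $c_n$ is the coefficient of $(t_1t_2t_3)^n$ in $D^{-s}$. In particular,
\begin{equation*}
c_1=\frac{s(s^2+12s-16)}{27},
\end{equation*}
which is negative for $0<s\leq1$. So let $1<s<4/3$ from now on.

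The hexagon
\begin{equation*}
H:=\{\theta\in\R^3:\theta_1+\theta_2+\theta_3=0,\ |\theta_j-\theta_k|\leq2\pi\text{ for all }j,k\}
\end{equation*}
is a fundamental domain for the torus $\{z\in\mathbb C^3:|z_j|=1,\ z_1z_2z_3=1\}$. Put $f(z):=\sum_nc_nz^n$. For $-1<\rho<1$, the value $f(\rho^3)$ is the mean over $H$ of $D_\rho(\theta)^{-s}$, where
\begin{equation*}
D_\rho(\theta):=D(\rho e^{\mathrm i\theta_1},\rho e^{\mathrm i\theta_2},\rho e^{\mathrm i\theta_3})=(1+\rho)(1-\rho+\rho^2-\rho u)-\mathrm i\rho(1-\rho)v
\end{equation*}
with
\begin{equation*}
u=\frac13\sum_{j=1}^3\cos\theta_j,\qquad v=\frac13\sum_{j=1}^3\sin\theta_j=-\frac43\prod_{j=1}^3\sin\frac{\theta_j}{2}.
\end{equation*}
The real part of $D_\rho$ is positive, so the power is the principal one. Below, $c$ and $C$ denote positive constants which may depend on $s$, and $0<\varepsilon<1/2$. On $H$ we have $|\theta_j|\leq4\pi/3$, and hence
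\begin{equation*}
1-u\geq c|\theta|^2,\qquad|v|\geq c|\theta_1\theta_2\theta_3|.
\end{equation*}

First let $\rho=1-\varepsilon$. Then $\operatorname{Re}D_\rho=(1+\rho)(\varepsilon^2+\rho(1-u))\geq c(\varepsilon^2+|\theta|^2)$. Since $s>1$, integration over the plane gives
\begin{equation}\label{eq:plus}
|f((1-\varepsilon)^3)|\leq C\varepsilon^{2-2s}.
\end{equation}

Next let $\rho=-(1-\varepsilon)$, and substitute $\theta=\varepsilon^{1/3}\xi$. Then
\begin{equation*}
\frac{|D_\rho|}{\varepsilon}\geq c(1+|\xi_1\xi_2\xi_3|)\qquad\text{and}\qquad\frac{D_\rho}{\varepsilon}\to4-\frac{\mathrm i}{3}\xi_1\xi_2\xi_3\quad(\varepsilon\to0).
\end{equation*}
In suitable polar coordinates $(R,\varphi)$ on the plane $\xi_1+\xi_2+\xi_3=0$, the product $\xi_1\xi_2\xi_3$ is a constant multiple of $R^3\cos3\varphi$. Since $|\cos3\varphi|^{-2/3}$ is integrable, the image of Lebesgue measure under this product is $c|y|^{-1/3}\dd y$. Thus $(1+|\xi_1\xi_2\xi_3|)^{-s}$ is integrable, and dominated convergence gives
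\begin{equation}\label{eq:minus}
\lim_{\varepsilon\to0}\varepsilon^{s-2/3}f(-(1-\varepsilon)^3)=C\int_\R\frac{|y|^{-1/3}}{(1+\mathrm iy)^s}\dd y=2C\cos\frac\pi3\cdot\frac{\Gamma(\frac23)\Gamma(s-\frac23)}{\Gamma(s)}>0.
\end{equation}
The integral is evaluated by rotating the two half-lines onto the negative imaginary axis.

If all $c_n$ were nonnegative, then $|f(-z)|\leq f(z)$ for $0<z<1$. By \eqref{eq:plus} and \eqref{eq:minus}, this would give $\varepsilon^{2/3-s}\leq C\varepsilon^{2-2s}$ for all small $\varepsilon$, and so $s\geq4/3$. This contradiction proves the lemma.\qed

\end{document}
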